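\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gn}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dX}{\mathring X}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Subvarieties of Kac--Moody flag manifolds]
{Subvarieties of Kac--Moody flag manifolds and their multiplicities}
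\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed subvarieties of finite codimension in Kashiwara's flag
manifold of an indecomposable symmetrizable Kac--Moody algebra of infinite
type, with no invariance assumption. We prove that each of them contains a
Schubert variety, and that each proper one has points of arbitrarily large
multiplicity. In particular no proper one is smooth. We also compute the
order of vanishing of every extremal section along every Schubert variety.
\end{abstract}

\maketitle

\section{Introduction}

In a finite-dimensional flag manifold, Schubert varieties are exceptional
among subvarieties. Bertini's theorem provides smooth subvarieties of every
codimension, and a general translate of a proper subvariety contains no
Schubert variety. In an infinite-dimensional projective space there is less
freedom: by the Babylonian tower theorems of Barth--Van de Ven and Tyurin
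\cite{BV,Ty}, smooth subvarieties of finite codimension are complete
intersections.

\medskip
Here we take up this question for the flag manifold $X=G/B_-$ of a
symmetrizable Kac--Moody algebra $\g$, constructed by Kashiwara \cite{K}.
It is a scheme covered by affine spaces, in general of infinite dimension.
Its Schubert varieties $X_w$ are indexed by the Weyl group $W$ and have
finite codimension $\ell(w)$. Kashiwara and Shimozono \cite{KS} proved that
they are normal and Cohen--Macaulay and, for affine $\g$, represented their
K-classes by polynomials. Frobenius splitting was established by Kato
\cite{Ka}. These results concern subvarieties stable under the Borel group
$B$. We allow an arbitrary irreducible closed subset which is locally defined
by finitely many equations, and call it a \emph{subvariety}.

Let $\g$ be indecomposable and infinite-dimensional. Our main results are
the following.

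\medskip\noindent
{\bf Theorem~\ref{th:cont}}. {\it Every subvariety of $X$ contains a
Schubert variety.}

\medskip\noindent
{\bf Theorem~\ref{th:mult}}. {\it If $Y\neq X$ is a subvariety, then the
multiplicity of $Y$ is unbounded on every Schubert variety. In particular,
$X$ has no smooth subvariety other than itself.}

\medskip
Thus $X$ is locally an affine space, but Bertini's theorem fails on it for
every linear system and in every codimension.

The proof of Theorem~\ref{th:mult} starts from an exact formula, which holds
in finite type as well. For $w,v\in W$, a \emph{chain} from $w$ to $v$ is a
sequence $y_0,\dots,y_r$ in $W$ such that $y_0\ge w$, $y_r\le v$ and
$y_k=y_{k-1}s_{\beta_k}$ for positive real roots $\beta_k$. Its
\emph{degree} is $\sum_k\beta_k^\vee$. Degrees are ordered by comparing the
coefficients of all the simple coroots.

\medskip\noindent
{\bf Theorem~\ref{th:ord}}. {\it The degrees of the chains from $w$ to $v$
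have a smallest element $m(w,v)$. For every dominant weight $\la$, the
section of $\sO_X(\la)$ of extremal weight $v\la$ vanishes along $X_w$ to
order exactly $\lan m(w,v),\la\ran$.}

\medskip
For $v=e$ this gives the multiplicity of each Schubert divisor at each
point. In finite type, chains were introduced by Fulton and Woodward
\cite{FW} to describe the minimal degrees in a quantum product, and the
uniqueness of the minimal degree is due to Postnikov \cite{P}. For
determinantal varieties, the order of vanishing of a minor is classical
\cite{DEP}. The case $v=e$ also determines the PBW degrees of extremal
vectors, which Cherednik and Feigin \cite{CF} computed in the classical types
and in type $G_2$.

Two ideas are borrowed. The description of torus orbits by polytopes, and of
points over $\C((t))$ by the valuations of their extremal coordinates, comes
from \cite{GS} and \cite{Kam}. The induction on codimension by means of the
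$\bP^1$-fibrations of $X$ is modelled on \cite[\S\,3]{KS}.

Our results fall short of a full description of multiplicities. We give no
formula for the multiplicities of Schubert varieties of codimension greater
than one, and Theorem~\ref{th:mult} gives no rate of growth.
Theorem~\ref{th:ord} decides membership in the symbolic powers of a Schubert
ideal only for products of extremal sections.

\smallskip
The paper is organized as follows. In \S\,\ref{sec:flag} we fix notation. In
\S\,\ref{sec:ord} we prove Theorem~\ref{th:ord}. In \S\,\ref{sec:sub} we
state the main theorems and show that a subvariety meets all Schubert
varieties. The main theorems are proved in \S\,\ref{sec:cont} and
\S\,\ref{sec:mult}. We work out the affine case of Theorem~\ref{th:ord} for
one divisor in \S\,\ref{sec:ex}. A lemma on Weyl groups is postponed to
\S\,\ref{sec:cox}.

\section{Flag manifolds}\label{sec:flag}

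We work over $\C$. Let $\g=\gn\oplus\mathfrak t\oplus\gn_-$ be a
symmetrizable Kac--Moody algebra with Chevalley generators $e_i,f_i$, simple
coroots $h_i$ and fundamental weights $\La_i$ ($i\in I$). Let $P$ be the
weight lattice, $P^+$ the set of dominant weights, and $T$ the torus with
character group $P$. We fix a standard $W$-invariant form $(\ ,\ )$ on
$\mathfrak t^*$. Let $U$ be the pro-unipotent group of $\gn$, and set $B=TU$
and $\gb=\mathfrak t\oplus\gn$. The roots of height greater than $l$ define a
normal subgroup $U_l\subset U$, and $\C[U]$ is the union of the polynomial
rings $\C[U/U_l]$. We write $\mathcal U_k(\g)$ for the standard filtration of
the enveloping algebra $\mathcal U(\g)$.

The flag manifold $X$ is a separated integral scheme with a base point $x_0$.
The group $B$ acts on it, and so does the subgroup $G_i$ generated by
$\exp(\C e_i)$ and $\exp(\C f_i)$. We choose a representative $\dot w$ of
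$w\in W$ which is a product of such exponentials. We use the following facts
from \cite{K,K1} and \cite[\S\S\,2--3]{KS}.

\begin{enumerate}[\rm(F1)]
\item The open sets $V_w=\dot wUx_0\simeq U$ cover $X$. The action map
$(U\cap\dot wU\dot w^{-1})\times B_-wx_0\to V_w$ is an isomorphism. The cell
$B_-wx_0$ is an affine space of dimension $\ell(w)$, and its closure $X^w$ is
a projective variety.
\item $X$ is the disjoint union of the affine spaces $\dX_w=Uwx_0$. The
closure $X_w=\bigsqcup_{y\ge w}\dX_y$ is locally defined by finitely many
equations, has codimension $\ell(w)$, and is normal.
\item For each $i$ there is a $\bP^1$-bundle $p_i\colon X\to X_i$,
equivariant for $B$ and all the $G_j$. It is trivial over a covering of $X_i$
by affine spaces. Its fiber through $x_0$ is $G_ix_0$, and
$p_i^{-1}p_i(\dX_w)=\dX_w\sqcup\dX_{ws_i}$.
\item The line bundle $\sO_X(\la)$ has degree $\lan h_i,\la\ran$ on the
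fibers of $p_i$. For $\la\in P^+$, its space of sections is the irreducible
highest weight module $V(\la)$. If $\la$ is regular, these sections embed
$X$ in a projective space.
\end{enumerate}

Let $\sigma^\la_v\in V(\la)$ be a non-zero vector of weight $v\la$. Then
\begin{equation}\label{eq:div}
\dv(\sigma_v^\la)=\sum_{i\in I}\lan h_i,\la\ran\,\dot vX_{s_i}.
\end{equation}
In particular $\sigma_v^\la$ has no zero on $V_v$.

We call a closed subset $Y\subset X$ \emph{admissible} if each $Y\cap V_w$ is
defined by finitely many equations, and we give it the reduced structure. In
this case $Y\cap V_w$ is the inverse image of a closed subset
$Y_0\subset U/U_l$ for some $l$. Finite intersections and unions of
irreducible components of admissible sets are admissible. So is
$p_i^{-1}p_i(Y)$, since $p_i$ is proper and is locally pulled back from a
finite-dimensional base. A \emph{subvariety} is a non-empty irreducible
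admissible set.

For a subvariety $Y$ and $x\in X(\C)$, let $\mult_xY$ be the multiplicity of
$Y_0$ at the image of $x$; it is zero if $x\notin Y$. It is the degree of the
tangent cone, so it does not depend on the chart or on $l$. By upper
semicontinuity in finite dimension, the condition $\mult_xY\ge k$ defines an
admissible set.

\section{Orders of vanishing along Schubert varieties}\label{sec:ord}

For a section $f$ of a line bundle, let $\ord_w(f)$ be its order in the
regular local ring of $X$ at the generic point of $X_w$. This is also its
order at a general $\C$-point of $X_w$. Chains and their degrees were defined
in the introduction.

\begin{theorem}\label{th:ord}
For $w,v\in W$, the set of degrees of the chains from $w$ to $v$ has a
smallest element $m(w,v)$, and
\[
\ord_w(\sigma_v^\la)=\lan m(w,v),\la\ran\qquad\text{for all $\la\in P^+$.}
\]
\end{theorem}

For the proof we define
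\[
m(w,v)=\sum_{i\in I}\ord_w(\sigma_v^{\La_i})\,h_i,\qquad m(w)=m(w,e).
\]
The formula in the theorem then follows from \eqref{eq:div}. We must show
that $m(w,v)$ is the smallest degree of a chain.

\begin{lemma}\label{lem:upper}
If $d$ is the degree of a chain from $w$ to $v$, then $m(w,v)\le d$.
\end{lemma}

\begin{proof}
Let $y_0,\dots,y_r$ be the chain and let $\la\in P^+$. An element of $\g$
acts by a first order differential operator, so it lowers $\ord_w$ by at most
one. An element of $\gb$ does not lower it, because $X_w$ is $B$-stable.

Since $y_r\le v$, we have $\sigma^\la_{y_r}\in\mathcal U(\gb)\sigma_v^\la$.
By the representation theory of $\mathfrak{sl}_2$, the vector
$\sigma^\la_{y_{k-1}}$ is obtained from $\sigma^\la_{y_k}$, up to a scalar,
by applying a real root vector $\lan\beta_k^\vee,\la\ran$ times. Therefore
\[
\ord_w(\sigma^\la_{y_0})\ge\ord_w(\sigma^\la_v)-\lan d,\la\ran .\]
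The left side is zero, since $\sigma^\la_{y_0}$ does not vanish at
$y_0x_0\in X_w$. Now take $\la=\La_i$.
\end{proof}

The next lemma is standard. We include the argument that excludes imaginary
roots.

\begin{lemma}\label{lem:curve}
Suppose that the closure of a one-dimensional orbit $Tz\subset X$ contains
two distinct fixed points $ax_0$ and $bx_0$. Then $b=as_\beta$ for a positive
real root $\beta$.
\end{lemma}

\begin{proof}
The open set $V_a$ is $T$-stable, so $z\in V_a$. The weights of the non-zero
exponential coordinates of $z$ are positive multiples of $a\beta$ for some
positive root $\beta$. If $\beta$ is real, the orbit lies in
$\exp(\g_{a\beta})ax_0$, and its other end is $as_\beta x_0$.

Suppose that $\beta$ is imaginary, and put $u=a^{-1}b$. The identity
component of $\ker(a\beta)\subset T$ fixes the curve pointwise. It therefore
acts by the same character on the fibers of $\sO_X(\la)$ at the two ends.
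Hence $u\la=\la-d(\la)\beta$ for a non-zero linear form $d$. We have
$u\beta=(\det u)\beta=\pm\beta$, and $W$ preserves the set of positive
imaginary roots. Thus $d(\beta)=0$. Invariance of the form gives
$d(\la)(\beta,\beta)=2(\la,\beta)$ for all $\la$. Taking $\la=\beta$ we get
$(\beta,\beta)=0$, and then $(\la,\beta)=0$ for all $\la$. This is
impossible.
\end{proof}

\begin{prop}\label{prop:path}
For every $y\in W$ there are positive real roots $\beta_1,\dots,\beta_r$ such
that $y=s_{\beta_1}\cdots s_{\beta_r}$ and $m(y)=\sum_k\beta_k^\vee$.
\end{prop}

\begin{proof}
Fix a regular $\la\in P^+$. The section $\sigma_e^\la$ is $U$-invariant. By
(F1), its restriction to the affine space $B_-yx_0$ has order
$\lan m(y),\la\ran$ at $yx_0$. A general line through this point gives an arc
$\gamma\colon\operatorname{Spec}\C[[t]]\to X^y$ with
\[
\gamma(0)=yx_0,\qquad\ord_t\gamma^*\sigma_e^\la=\lan m(y),\la\ran .
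\]
For $\mu\in P$ set $h(\mu)=\min\{\ord_t\gamma^*f\,;\,f\in V(\la)_\mu\}$.
Since $X^y$ is projective and $T$-stable, $h(\mu)$ is finite for only
finitely many $\mu$. Consider the polyhedron
\[
\Pi=\operatorname{conv}\{(\mu,s)\,;\,s\ge h(\mu)\}
\subset(P\otimes\mathbb R)\times\mathbb R .
\]
The point $(\la,\lan m(y),\la\ran)$ is a vertex of $\Pi$, because $\la$ is
the highest weight. The last coordinate attains its minimum on $\Pi$ only at
$(y\la,0)$, because $\gamma(0)=yx_0$. Hence there is a path of bounded edges
from the first point to the second along which the last coordinate strictly
decreases.

We examine one edge of this path. After replacing $t$ by a power, a rational
cocharacter $\xi$ of $T$ gives a point
$z=\lim_{t\to0}\xi(t)\gamma(t)\in X^y$. Some section of weight $\mu$ is
non-zero at $z$ if and only if $\mu$ minimizes $h(\mu)-\lan\xi,\mu\ran$.
Choose $\xi$ so that the corresponding face of $\Pi$ is our edge. By (F4),
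the orbit $Tz$ is one-dimensional. The fixed points $ax_0$ and $bx_0$ in its
closure correspond to the ends $(a\la,h(a\la))$ and $(b\la,h(b\la))$ of the
edge. We name them so that $h(a\la)>h(b\la)$. By Lemma~\ref{lem:curve},
$b=as_\beta$ with $\beta$ real and positive.

Let $\nu\in P^+$ be arbitrary. Since $z\in V_a\cap V_b$, the function
$\sigma_a^\nu/\sigma_b^\nu$ is a unit at $z$. Its order along
$\xi(t)\gamma(t)$ is therefore zero, which means that
\[
\ord_t\gamma^*(\sigma_a^\nu/\sigma_b^\nu)
=\lan\xi,a\nu-b\nu\ran=n\lan\beta^\vee,\nu\ran,
\qquad n=\lan\xi,a\beta\ran\in\Q .
\]
The left side is an integer, so $n\beta^\vee\in\bigoplus_i\Z h_i$. The coroot
$\beta^\vee$ is primitive in this lattice, being conjugate to a simple
coroot. Thus $n\in\Z$. Taking $\nu=\la$ we find $n>0$, and so
\[
h(a\la)-h(b\la)\ge\lan\beta^\vee,\la\ran .
\]

Since $\la$ is regular, a vertex $(a\la,h(a\la))$ determines $a$. The
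successive edges therefore give a factorization
$y=s_{\beta_1}\cdots s_{\beta_r}$. Put $d=\sum_k\beta_k^\vee$. Adding the
inequalities gives $\lan m(y),\la\ran\ge\lan d,\la\ran$. The reversed path is
a chain from $y$ to $e$, so $m(y)\le d$ by Lemma~\ref{lem:upper}. As $\la$ is
regular, $m(y)=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ord}]
Choose $z\in X_w(\C)$ at which each $\sigma_v^{\La_i}$ has order
$\ord_w(\sigma_v^{\La_i})$, and let $y$ be such that $z\in\dot v\dX_y$. The
order of $\sigma_e^{\La_i}$ is constant on the $U$-orbit $\dX_y$. Hence
$m(w,v)=m(y)$. The point $vyx_0$ lies in $\overline{Tz}\subset X_w$, so
$vy\ge w$. Proposition~\ref{prop:path} joins $y$ to $e$ by reflections of
total degree $m(y)$. Multiplying on the left by $v$, we obtain a chain from
$w$ to $v$ of degree $m(w,v)$. By Lemma~\ref{lem:upper} this degree is the
smallest.
\end{proof}

\begin{corollary}\label{cor:pbw}
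\begin{enumerate}[\rm(i)]
\item The multiplicity of $X_{s_i}$ at every point of $\dX_w$ is
$\lan m(w),\La_i\ran$. If $w\le w'$, then $m(w)\le m(w')$.
\item For $\la\in P^+$, the least $k$ such that
$\sigma^\la_w\in\mathcal U_k(\gn_-)\sigma_e^\la$ is $\lan m(w),\la\ran$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement of (i) is the theorem for $v=e$, and the second holds
because a chain from $w'$ is also a chain from $w$. For (ii), the order of
$\sigma_e^\la$ at $wx_0$ is the least $k$ for which some element of
$\mathcal U_k(\g)\sigma_e^\la=\mathcal U_k(\gn_-)\sigma_e^\la$ is non-zero
there. A weight vector is non-zero at $wx_0$ exactly when its weight is
$w\la$.
\end{proof}

\section{Subvarieties of finite codimension}\label{sec:sub}

From now on $\g$ is indecomposable and infinite-dimensional, so that $W$ is
an infinite irreducible Coxeter group.

\begin{theorem}\label{th:cont}
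Every non-empty admissible subset of $X$ contains a Schubert variety.
\end{theorem}

\begin{theorem}\label{th:mult}
Let $Y\ne X$ be a subvariety and let $v\in W$. Then the function
$x\mapsto\mult_xY$ is unbounded on $X_v(\C)$.
\end{theorem}

Any two elements of $W$ have a common upper bound in the Bruhat order.
Theorem~\ref{th:cont} therefore has the following consequences.

\begin{corollary}
Finitely many non-empty admissible sets always have a common point. Every
admissible set is connected. Every morphism from a subvariety of $X$ to a
scheme of finite type over $\C$ is constant.
\end{corollary}

The last two statements follow from the first, applied to the two parts of a
disconnection and to two fibers of the morphism.

We prepare the proofs with three lemmas. Let $Z_n$ be the set of points that
can be joined to $x_0$ by a connected sequence of at most $n$ fibers of the
maps $p_i$. It is the union of the images of finitely many Bott--Samelson
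varieties, so it is complete and connected. By (F3) we have
$G_iZ_n\subset Z_{n+1}$.

\begin{lemma}\label{lem:deep}
Let $v\in W$.
\begin{enumerate}[\rm(i)]
\item For every $n$ there exists $a\in W$ with $\dot aZ_n\subset X_v$.
\item For every $i$ there exists $v'\ge v$ with $v's_i>v'$. For such $v'$ we
have $X_{v'}=p_i^{-1}p_i(X_{v'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a word containing each simple reflection once. Since $W$ is
infinite and irreducible, all the words $c^k$ are reduced \cite{Sp}. Call an
element $k$-deep if one of its reduced words contains $c^k$ as a subword.

A reduced word for $as_i$ is obtained from one for $a$ by appending or
deleting a letter. Hence if $a$ is $k$-deep, then $as_i$ is $(k-1)$-deep. An
$\ell(v)$-deep element is $\ge v$ by the subword property. Thus
$a=c^{\ell(v)+n}$ satisfies $ay\ge v$ whenever $\ell(y)\le n$. By (F3),
$\dot aZ_n$ is contained in the union of the cells $\dX_{ay}$ with
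$\ell(y)\le n$. This proves (i). For (ii), take $n=1$ and let $v'$ be the
shorter of $a$ and $as_i$.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $F$ be a non-empty admissible set. There exists $n$ such that
$F\cap\dot aZ_n\ne\emptyset$ for all $a\in W$. Moreover $\bigcup_nZ_n$ is
dense in $X$.
\end{lemma}

\begin{proof}
For a sequence $i_1,\dots,i_r$ in $I$ and $t\in\bA^r$, put
\[
u(t)=\exp(t_1e_{i_1})\cdots\exp(t_re_{i_r})\in U.
\]
Fix $l$. The subgroups $\exp(\C e_i)$ generate $U/U_l$, so for some sequence
the induced map $\bA^r\to U/U_l$ is dominant. It is then smooth on a dense
open set. Every element of a connected algebraic group is a product of two
elements of a given dense open set. After repeating the sequence, we may
therefore assume that the smooth locus maps onto $U/U_l$. Since
$u(t)x_0\in Z_r$ and $l$ is arbitrary, the density follows.

Choose $w$ and $l$ so that $F\cap V_w$ is the inverse image of a non-empty
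closed set $F_0\subset U/U_l$, and choose $u(t)$ as above. Put
$n=r+\ell(w)$, so that $\dot wu(t)x_0\in Z_n$. Take a smooth point of $F_0$,
and a point $t^0$ above it at which $\bA^r\to U/U_l$ is smooth.

Let $a\in W$. Since $\dot a$ is a product of exponentials, scaling their
arguments gives an algebraic family $g(s)$, $s\in\bA^1$, of automorphisms of
$X$ with $g(0)=1$ and $g(1)=\dot a$. Near $(0,t^0)$ the set
\[
\{(s,t)\in\bA^1\times\bA^r\,;\,g(s)\dot wu(t)x_0\in F\}
\]
is cut out by equations whose differentials with respect to $t$ are
independent. It is therefore smooth over the $s$-line at that point. It
follows that the set of $s$ for which $g(s)Z_n$ meets $F$ is dense. This set
is closed, because $Z_n$ is complete. Hence it contains $s=1$.
\end{proof}

\begin{lemma}\label{lem:cons}
\begin{enumerate}[\rm(i)]
\item A non-empty admissible set meets every $X_v$.
\item Every regular function on $X_v$ is constant.
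\item If $Y$ is a subvariety of codimension $c\ge1$, there exists $i$ such
that $Y\to p_i(Y)$ is generically finite. The set $p_i^{-1}p_i(Y)$ is then a
subvariety of codimension $c-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine Lemmas~\ref{lem:deep} and~\ref{lem:meet}.

(ii) A non-constant function has two disjoint non-empty level sets, and they
are admissible. For large $n$ both meet a set $\dot aZ_n\subset X_v$. But the
function is constant on this connected complete set.

(iii) Otherwise $Y=p_i^{-1}p_i(Y)$ for all $i$. Since $Y$ meets some $Z_n$,
it contains $x_0$, and then it contains every $Z_n$. By density $Y=X$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:cont}}\label{sec:cont}

We first treat hypersurfaces in a Schubert variety.

\begin{prop}\label{prop:hyp}
Let $H$ be a subvariety which is contained in $X_v$ with codimension one.
Then $H$ contains a Schubert variety.
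\end{prop}

\begin{proof}
If $H$ does not meet $\dX_v$, it is a component of $X_v\setminus\dX_v$ and is
itself a Schubert variety. Otherwise $H\cap\dX_v$ is the divisor of a
polynomial $\varphi$ on the affine space $\dX_v$. Locally $X_v$ is the
product of a normal variety of finite type with an affine space, so Weil
divisors make sense on it. Write
\[
\dv(\varphi)=H-\Delta,
\]
where $\Delta$ is an integral combination of the Schubert varieties of
codimension one in $X_v$. The divisor $\Delta$ is $U$-invariant.

The locus where $\Delta$ is not Cartier is admissible and $U$-stable. It lies
in $H$, because $\Delta$ is principal outside $H$. If this locus is not
empty, it contains a Schubert variety and we are done.

We may thus assume that $\mathscr L=\sO_{X_v}(\Delta)$ is a line bundle. The
group $U$ acts on it, and $\varphi$ is a section with divisor $H$. Let
$E\subset\Gamma(X_v;\mathscr L)$ be the span of the $U$-translates of
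$\varphi$. As a submodule of $\C[\dX_v]$ generated by one element, $E$ is
finite-dimensional and $U$ acts on it unipotently.

Choose $w\ge v$ so that the image $E_w$ of $E$ in $\Gamma(X_w;\mathscr L)$
has the smallest possible dimension. If $E_w=0$, then $X_w\subset H$.
Otherwise $E_w$ contains a non-zero $U$-invariant section $\tau$. If $\tau$
had a zero, it would vanish on some $X_{w'}$ with $w'\ge w$, and then
$\dim E_{w'}<\dim E_w$. So $\tau$ has no zero, and $\varphi/\tau$ is a
regular function on $X_w$. It is constant by Lemma~\ref{lem:cons}~(ii). The
constant is zero, because $H$ meets $X_w$ by Lemma~\ref{lem:cons}~(i). Hence
$X_w\subset H$.
\end{proof}

We now prove the theorem. It suffices to consider a subvariety $Y$, and we
use induction on its codimension $c$. The case $c=0$ is clear.

Let $c\ge1$, and choose $i$ as in Lemma~\ref{lem:cons}~(iii). By induction
$p_i^{-1}p_i(Y)$ contains some $X_v$. By Lemma~\ref{lem:deep}~(ii) we may
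assume that $X_v=p_i^{-1}p_i(X_v)$. Then $X_v$ is a $\bP^1$-bundle over
$p_i(X_v)$, and $Y\cap X_v$ maps onto its base. A component of $Y\cap X_v$
which dominates the base is either $X_v$ or a subvariety of codimension one
in $X_v$. In the second case we apply Proposition~\ref{prop:hyp}. This
completes the proof.

\section{Proof of Theorem~\ref{th:mult}}\label{sec:mult}

\subsection{Divisors}
We need the following lemma, which is proved in \S\,\ref{sec:cox}.

\begin{lemma}\label{lem:unb}
For each $i\in I$, the function $y\mapsto\lan m(y),\La_i\ran$ is unbounded on
$W$.
\end{lemma}

The function is increasing and the Bruhat order is directed. It is therefore
also unbounded on $\{y\,;\,y\ge v\}$ for every $v$.

Let $Y$ have codimension one. It is a Cartier divisor, since the rings
$\C[V_w]$ are factorial, and it is principal on
$V_e=X\setminus\bigcup_iX_{s_i}$. Hence $Y$ is the divisor of a section $f$
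of $\sO_X(\la)$ with $\la=\sum_ik_i\La_i$. Restricting to a general fiber of
$p_i$ shows that $k_i\ge0$. We have $\la\neq0$ by Lemma~\ref{lem:cons}~(ii).

By (F4), $f\in\mathcal U_k(\gn_-)\sigma_e^\la$ for some $k$. A differential
operator of order $k$ lowers the order of vanishing at a point by at most
$k$. Therefore
\[
\mult_{yx_0}Y\ge\lan m(y),\la\ran-k\qquad\text{for all $y\in W$.}
\]
Together with Lemma~\ref{lem:unb}, this proves the theorem in codimension
one.

\subsection{Equimultiplicity}
The induction step is a statement in finite dimension.

\begin{lemma}\label{lem:equi}
Let $Y\subset\bA^n\times\bP^1$ be an irreducible closed subvariety of
dimension $r\ge2$, generically finite over its image $Y'\subset\bA^n$. Let
$S\subset\bA^n$ be an irreducible closed subvariety. Assume that
$S\times\bP^1\subset Y$, and that $Y$ has the same multiplicity at all closed
points of $S\times\bP^1$. Then $Y'$ has the same multiplicity at all closed
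points of $S$.
\end{lemma}

\begin{proof}
For $s\in S$, the scheme-theoretic fiber of $Y\to Y'$ over $s$ is
$L_s=\{s\}\times\bP^1$. The push-forward formula for Segre classes
\cite[Proposition 4.2]{Fu} gives
\begin{equation}\label{eq:segre}
\deg(Y/Y')\cdot\mult_sY'=\int s(L_s,Y).
\end{equation}
Any two points of $S$ lie in the image of a morphism $\phi\colon C\to S$ from
a smooth connected curve. It suffices to show that the right side of
\eqref{eq:segre} is constant along $C$.

Put $\mathcal Y=Y\times C$ and
$\Sigma=\{(\phi(t),z,t)\,;\,z\in\bP^1,\ t\in C\}$. Then $\Sigma$ is a smooth
closed surface in $\mathcal Y$, of codimension $r-1$, and $\mathcal Y$ is
equimultiple along it. Let $\widetilde{\mathcal Y}$ be the blow-up of
$\mathcal Y$ along $\Sigma$, with exceptional divisor $E$.

We use the theorem of Dade, Hironaka and Schickhoff (see \cite{Li}): if a
variety is equimultiple along a smooth irreducible subvariety of codimension
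$q$, then all fibers of the exceptional divisor over that subvariety have
dimension $q-1$. In our case it gives $\dim E_t=r-1$ for every $t\in C$.

The fiber $\widetilde{\mathcal Y}_t$ has pure dimension $r$, so none of its
components lies in $E$. Outside $E$ it is the reduced scheme
$Y\setminus L_{\phi(t)}$. Hence its fundamental cycle is that of the blow-up
of $Y$ along $L_{\phi(t)}$. By the blow-up formula for Segre classes and the
commutativity of intersections of Cartier divisors,
\[
\int s(L_{\phi(t)},Y)
=\int c_1(\sO(-E))^{r-1}\cap\bigl(E\cdot[\widetilde{\mathcal Y}_t]\bigr)
=\int c_1(\sO(-E))^{r-1}\cap[E]_t .
\]
Since $E$ is proper over $C$, the last number is independent of $t$ by
conservation of number \cite[\S\,10.2]{Fu}.
\end{proof}

\subsection{Higher codimension}
Let $Y$ have codimension $c\ge2$, and assume the theorem in codimension
$c-1$. Choose $i$ as in Lemma~\ref{lem:cons}~(iii), and put
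$Y^+=p_i^{-1}p_i(Y)$.

Suppose that $\mult_xY$ is bounded on $X_v$. Its maximum is positive by
Lemma~\ref{lem:cons}~(i). The locus in $X_v$ where the maximum is attained is
non-empty and admissible. By Theorem~\ref{th:cont} it contains some $X_w$.
By Lemma~\ref{lem:deep}~(ii) we may assume that $X_w=p_i^{-1}p_i(X_w)$.

Take a chart $\bA^\infty$ of $X_i$ which meets $p_i(X_w)$ and over which
$p_i$ is trivial. Over this chart, $Y$ and $X_w$ are pulled back from
$\bA^n\times\bP^1$ for all large $n$, and the hypotheses of
Lemma~\ref{lem:equi} hold there. Hence the multiplicity of $p_i(Y)$ is
locally constant on $p_i(X_w)$. It follows that the multiplicity of $Y^+$ is
constant on $X_w$. Since $Y^+$ has codimension $c-1$, this contradicts the
induction hypothesis. Theorem~\ref{th:mult} is proved.

\section{Example: the affine Schubert divisor $X_{s_0}$}\label{sec:ex}

Let $\g$ be of untwisted affine type, with affine node $0$, and write
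$W=W_0\ltimes Q^\vee$. The divisor $X_{s_0}$ is the one whose affine
Grothendieck polynomial in \cite{KS} is $1-\mathrm e^{-\La_0}$. In simply
laced types we regard all coroots as short.

\begin{prop}
For $\xi\in Q^\vee$ and $u\in W_0$, the multiplicity of $X_{s_0}$ along
$\dX_{t_\xi u}$ is the least number of short coroots whose sum is $\xi$.
\end{prop}

\begin{proof}
Normalize the form so that short coroots have square length $2$, and identify
$W/W_0$ with $Q^\vee$. A step $y\mapsto ys_\beta$ changes the coset of $y$ by
$N\alpha^\vee$, where $\alpha$ is the finite part of $y\beta$ and $N\in\Z$.
Every pair $(\alpha,N)$ occurs. Comparing the finite parts of $y\La_0$ and
$ys_\beta\La_0$ gives
\[
\lan\beta^\vee,\La_0\ran=|N|\,(\alpha^\vee,\alpha^\vee)/2 .
\]
Steps within a coset contribute zero. By Lemma~\ref{lem:upper} and
Proposition~\ref{prop:path}, the multiplicity is therefore the minimum of
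$\sum_k(\alpha_k^\vee,\alpha_k^\vee)/2$ over all expressions
$\xi=\sum_k\alpha_k^\vee$ as a sum of finite coroots. A long coroot
contributes at least $2$ and is a sum of two short coroots. So the minimum is
attained with short coroots only.
\end{proof}

In type $A_{n-1}^{(1)}$ this number is $\sum_j\max(\xi_j,0)$. It equals
$h^0(\bP^1,\mathscr E(-1))$ for $\mathscr E=\bigoplus_j\sO(\xi_j)$, as in
Riemann's singularity theorem. The proposition extends this formula to all
untwisted types.

\section{Proof of Lemma~\ref{lem:unb}}\label{sec:cox}

Let $n_i(y)$ be the least number of letters $s_i$ in a word representing $y$.
We first show that
\begin{equation}\label{eq:ni}
n_i(y)\le2\lan m(y),\La_i\ran .
\end{equation}
Let $\beta$ be a positive real root and put $k=\lan\beta^\vee,\La_i\ran$. We
can reach $\beta^\vee$ from a simple coroot $h_j$ by simple reflections each
of which increases the height. Each use of $s_i$ increases the coefficient of
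$h_i$. So $s_i$ is used at most $k$ times, and at most $k-1$ times if $j=i$.
Writing $s_\beta=as_ja^{-1}$ accordingly, we get $n_i(s_\beta)\le2k$. Now
\eqref{eq:ni} follows from Proposition~\ref{prop:path}.

It remains to show that $n_i$ is unbounded. By a theorem of Caprace and
Marquis \cite{CM}, an infinite irreducible Coxeter group of finite rank
contains two reflections $r,r'$ which do not both lie in a conjugate of a
proper standard parabolic subgroup. The group $D=\lan r,r'\ran$ is infinite,
because every finite subgroup of $W$ lies in a finite parabolic subgroup. The
walls of the reflections of $D$ are linearly ordered, and the reflections in
any two adjacent walls generate $D$.

Consider a word for $(rr')^N$ which has $k$ letters $s_i$. The corresponding
gallery crosses at least $2N$ distinct walls of $D$. Removing the $k$ steps
of type $i$ leaves $k+1$ pieces, each contained in a coset $zW_J$ with
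$J=I\setminus\{i\}$. The reflections in the walls crossed by such a piece
belong to $zW_Jz^{-1}$. If a piece crossed two distinct walls of $D$, it
would cross two adjacent ones. Then $D\subset zW_Jz^{-1}$, contrary to the
choice of $r$ and $r'$. So each piece crosses at most one wall of $D$, and so
does each step of type $i$. Thus $2N\le2k+1$, which gives
$n_i((rr')^N)\ge N$. This proves the lemma.

\end{document}
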